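\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Sn{{\mathfrak S}}
\def\BB{{\mathcal B}}
\def\kk{{\Bbbk}}
\def\HH{{\widetilde H}}
\def\sm{\setminus}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Rem}{Rem}
\DeclareMathOperator{\supp}{supp}

\title{Shellability of the connectivity order on Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bergeron, Hohlweg and Zabrocki used connectivity sets to order a finitely generated Coxeter group $W$. They proved that the intervals are shellable and left open whether the whole poset is. We show that it is shellable if and only if $W$ is finite. For every $W$, the order extends to the biclosed sets of positive roots, and this larger poset is always EL-shellable. For $W$ itself, we determine from the Coxeter graph the exact rank up to which the poset is Cohen--Macaulay. When $W$ is finite, we also find the homotopy type of the part of the poset above any element.
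\end{abstract}

\maketitle

\section*{Introduction}

The \emph{connectivity set} $C(w)$ of a permutation $w\in\Sn_n$ consists of the positions $1\le i<n$ for which $w$ maps $\{1,\dots,i\}$ to itself. Stanley \cite{St} found a duality between this set and the descent set, and Marietti \cite{Ma} extended the duality to Coxeter groups. Motivated by combinatorial Hopf algebras, Bergeron, Hohlweg and Zabrocki \cite{BHZ} attached a partial order to this statistic. To decide whether $u\le v$, one cuts both words at the positions in $C(u)$ and asks whether corresponding pieces have their letters in the same relative order.

Their order is defined for any Coxeter system $(W,S)$ of finite rank $r=|S|$. For $w\in W$, let $S(w)$ be the set of generators occurring in a reduced word for $w$, let $C(w)=S\sm S(w)$, and let $\Des(w)=\{s\in S:\ell(ws)<\ell(w)\}$. For $I\subseteq S$, factor $w=w^Iw_I$, where $w_I$ lies in the parabolic subgroup $W_I$ and $w^I$ lies in $X_I=\{x:\Des(x)\cap I=\emptyset\}$. The \emph{connectivity order} is given by
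$$u\le v\iff v_{S(u)}=u.$$

The main theorem of \cite{BHZ} says that $(W,\le)$ is graded by $|S(w)|$ and that each interval $[u,v]$ is an upper semimodular lattice. Each interval is therefore shellable. However, every element with empty connectivity set is maximal, so this does not decide whether the whole poset is shellable. As reported in \cite{BHZ}, Reiner observed shellability for small symmetric groups and outlined a proof that $W\sm\{e\}$ is contractible. The general shellability question is stated there as open, and we know of no later work on it.

We answer this question for all $W$. The natural setting is a completion of $W$, studied by Dyer \cite{Dy} in connection with the weak order. Let $\Phi^+$ be the set of positive roots and let $\alpha_s$, for $s\in S$, be the simple roots. The support $\supp\beta$ of a root is the set of $s$ such that $\alpha_s$ occurs in $\beta$. A set $E\subseteq\Phi^+$ is \emph{closed} if it contains every root that is a nonnegative combination of two of its elements. It is \emph{biclosed} if both $E$ and $\Phi^+\sm E$ are closed. Put
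$$\Phi_I^+=\{\beta\in\Phi^+:\supp\beta\subseteq I\},\qquad E_I=E\cap\Phi_I^+,\qquad S(E)=\bigcup_{\beta\in E}\supp\beta .$$

\begin{defin}
Let $\BB$ be the set of biclosed subsets of $\Phi^+$. For $A,B\in\BB$, write $A\le B$ if $B_{S(A)}=A$.
\end{defin}

Inversion sets identify $(W,\le)$ with the order ideal of finite members of $\BB$ (see \S\ref{se:prelim}). In particular $\BB=W$ when $W$ is finite. We write $\BB^{[k]}$ and $W^{[k]}$ for the subposets defined by $|S(\cdot)|\le k$, and $\widehat P$ for a poset $P$ with a new greatest element $\hat1$ adjoined. Our first main result is the following.

\begin{theorem}\label{thm:main}
Let $(W,S)$ be any Coxeter system of finite rank $r$.
\begin{enumerate}
\item The poset $\BB$ is graded by $B\mapsto|S(B)|$, its maximal elements have rank $r$, and its intervals are finite upper semimodular lattices.
\item The poset $\widehat\BB$ is EL-shellable. More generally, so is $\widehat{\BB^{[k]}}$ for $0\le k\le r$.
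\end{enumerate}
\end{theorem}

For infinite $W$, shellability is lost when the infinite biclosed sets are discarded. Our second main result says at which rank the Cohen--Macaulay property fails. For $T\subseteq S$, let $N_T$ be the simplicial complex of all $M\subseteq S\sm T$ with the following property: in the Coxeter graph induced on $T\cup M$, every connected component that meets $M$ generates a finite group. Thus $N_\emptyset$ is the usual \emph{nerve} of $(W,S)$. For a field $\kk$, put
$$d_\kk(W,S)=\min\{\,|T|+i+1\ :\ T\subseteq S,\ \HH_i(N_T;\kk)\ne0\,\}.$$
Here $\HH_{-1}(\{\emptyset\};\kk)=\kk$, so the choice $T=S$ gives $d_\kk(W,S)\le r$. The expression has the same shape as Hochster's formula for the depth of a face ring.

\begin{theorem}\label{thm:depth}
For $0\le k\le r$, the poset $W^{[k]}$ is Cohen--Macaulay over $\kk$ if and only if $k\le d_\kk(W,S)$.
\end{theorem}

Together, the two theorems settle the question of \cite{BHZ}.

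\begin{cor}\label{cor:main}
The following are equivalent:
\begin{enumerate}
\item $W$ is finite;
\item $\widehat W$ is EL-shellable;
\item the order complex of $(W,\le)$ is shellable;
\item $(W,\le)$ is Cohen--Macaulay over some field.
\end{enumerate}
\end{cor}

The M\"obius function of the intervals $[u,v]$ was computed in \cite{BHZ}. For finite $W$, the remaining intervals of $\widehat W$ are governed by the joint distribution of descent and connectivity sets, which is the subject of \cite{St,Ma}.

\begin{theorem}\label{thm:spheres}
Let $W$ be finite and $u\in W$. Then $W_{>u}=\{v\in W:v>u\}$ is homotopy equivalent to a wedge of
$$b(u)=\bigl|\{w\in W:\Des(w)=S(u),\ C(w)=\emptyset\}\bigr|$$
spheres of dimension $|C(u)|-1$. In particular $\mu(u,\hat1)=(-1)^{|C(u)|-1}b(u)$.
\end{theorem}

Theorem~\ref{thm:main} is proved in \S\ref{se:EL}. In \S\ref{se:upper} we decompose the homology of $W_{>u}$ for arbitrary $W$ and prove Theorem~\ref{thm:spheres}. Theorem~\ref{thm:depth} follows in \S\ref{se:depth}. We close in \S\ref{se:examples} with symmetric, affine and right-angled groups. The last example shows that $d_\kk(W,S)$ can depend on the field.

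\section{Main Results}

Our references for Coxeter groups are \cite{BB,H}. We abbreviate $I\cup\{s\}$ and $I\sm\{s\}$ to $I+s$ and $I-s$. The longest element of a finite $W_I$ is $w_0(I)$.

\subsection{Preliminaries}\label{se:prelim}

We use the standard geometric representation, with invariant form $(\alpha_s|\alpha_t)=-\cos(\pi/m_{st})$. Let $\Inv(w)=\{\beta\in\Phi^+:w\beta\notin\Phi^+\}$. Recall that
$$\Inv(w_I)=\Inv(w)_I,\qquad S(w)=S(\Inv(w)),\qquad \Des(w)=\{s:\alpha_s\in\Inv(w)\},$$
and that $W_{\Des(w)}$ is finite. The left weak order $\le_L$ is inclusion of inversion sets. \emph{The symbol $\vee$ always denotes the join for $\le_L$}, and a subset of $W$ is called \emph{bounded} if it has an upper bound for $\le_L$.

Write $\overline E$ for the smallest closed set containing $E\subseteq\Phi^+$. We need two results of Dyer \cite[Lemma 4.1 and Theorem 1.5(a)]{Dy}. First, $w\mapsto\Inv(w)$ is a bijection from $W$ onto the set of finite biclosed sets. This gives the embedding of $(W,\le)$ in $\BB$. Second, a nonempty bounded set $Y\subseteq W$ has a join, whose inversion set is $\overline{\bigcup_{y\in Y}\Inv(y)}$.

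The next lemma is standard; for part (2) see also \cite{Je}.

\begin{lemma}\label{lem:restrict}
Let $I\subseteq S$.
\begin{enumerate}
\item If $B$ is biclosed, so are $B_I$ and $B\cup(\Phi^+\sm\Phi_I^+)$.
\item If $Y\subseteq W$ is nonempty and bounded, then $(\bigvee Y)_I=\bigvee_{y\in Y}y_I$.
\end{enumerate}
\end{lemma}

\begin{proof}
The support of a strictly positive combination of two positive roots is the union of their supports. Hence, if $E$ is closed, so are $E_I$ and $E\cup(\Phi^+\sm\Phi^+_I)$. Applying this to $B$ and to its complement gives (1). For arbitrary $E$, it follows that $(\overline E)_I$ is a closed set containing $E_I$, and that $\overline{E_I}\cup(\Phi^+\sm\Phi_I^+)$ is a closed set containing $E$. Thus $(\overline E)_I=\overline{E_I}$, which gives (2).
\end{proof}

Our posets have finite length but may be infinite. Consider a graded poset with least and greatest elements, whose cover relations, or \emph{edges}, are labeled by a finite totally ordered set. The labeling is an \emph{EL-labeling} if each interval has exactly one maximal chain with weakly increasing labels, and the label sequence of this chain strictly precedes those of the other maximal chains in lexicographic order. The poset is then \emph{EL-shellable}. Any well-ordering of its maximal chains that refines the lexicographic order is a shelling, by the proof of \cite[Theorem 2.3]{Bj}. See \cite{Bj2} for shellings of infinite complexes.

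Let $P$ be a poset with a least element, all of whose maximal chains have the same finite length. It is \emph{Cohen--Macaulay} over $\kk$ if the order complex of each open interval of $\widehat P$ has no reduced homology over $\kk$ below its dimension. If $P$ is shellable, these open intervals are homotopy equivalent to wedges of spheres of top dimension, so $P$ is Cohen--Macaulay over every field.

\subsection{The poset of biclosed sets}

For $s\notin I$, put
$$\Psi(I,s)=\Phi^+_{I+s}\sm\Phi_I^+=\{\beta\in\Phi^+:\supp\beta\sm I=\{s\}\}.$$
We will apply the following lemma both to a biclosed set and to its complement.

\begin{lemma}\label{lem:key}
Let $E\in\BB$, $I\subseteq S$ and $\beta\in E\sm\Phi_I^+$. There is a root $\gamma\in E$ with $\supp\gamma\subseteq\supp\beta$ and $|\supp\gamma\sm I|=1$.
\end{lemma}

\begin{proof}
The \emph{depth} of $\delta\in\Phi^+$ is the least length of an element sending $\delta$ to a negative root. The roots of depth one are the simple roots. If $\delta\ne\alpha_s$ and $(\delta|\alpha_s)>0$, then $s\delta$ is a positive root of smaller depth \cite[Lemma 4.6.2]{BB}.

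Put $K=\supp\beta$ and $\Omega=\Phi_K^+\sm\Phi_I^+$. The group $W_{I\cap K}$ changes only the coefficients indexed by $I\cap K$, so it permutes $\Omega$. Among the pairs $(g,\delta)\in W_{I\cap K}\times\Omega$ with $g\delta\in E$, of which $(e,\beta)$ is one, choose a pair with $\delta$ of least depth. It suffices to show that $|\supp\delta\sm I|=1$, for then we can take $\gamma=g\delta$.

Suppose that $|\supp\delta\sm I|\ge2$. Since $(\delta|\delta)=1$, some $s\in\supp\delta$ has $c=2(\delta|\alpha_s)>0$. The root $s\delta$ has smaller depth than $\delta$, and it lies in $\Omega$ because only one coefficient has changed. If $s\in I$, the pair $(gs,s\delta)$ contradicts our choice. If $s\notin I$, then $\alpha_s\in\Omega$, and
$$g\delta=g(s\delta)+c\,g\alpha_s$$
is a positive combination of two positive roots. As $\Phi^+\sm E$ is closed, one of these two roots lies in $E$. Hence $(g,s\delta)$ or $(g,\alpha_s)$ contradicts our choice.
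\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Given Lemma~\ref{lem:key}, the argument follows that of \cite{BHZ} for $W$. We have $A\le B$ if and only if $A=B_J$ for some $J$. Since $(B_J)_K=B_{J\cap K}$, the relation is a partial order, with least element $\emptyset$.

Let $A<B$ and $I=S(A)$. Then $[A,B]=\{B_J:I\subseteq J\subseteq S(B)\}$, and taking supports embeds this interval in the Boolean lattice on $S$. The image is closed under unions: if $A',A''\in[A,B]$ and $J=S(A')\cup S(A'')$, then $S(B_J)=J$. Hence $[A,B]$ is a finite lattice. By Lemma~\ref{lem:key}, $B$ meets some $\Psi(I,s)$, and then $B_{I+s}\in[A,B]$ has support $I+s$. So every cover adds exactly one generator to the support, and $\BB$ is graded. Two distinct covers of an element of $[A,B]$ add different generators. Their least upper bound in $[A,B]$ adds just these two generators and therefore covers both. This is upper semimodularity.

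Finally, for any $A\in\BB$ and $s\notin I=S(A)$, the set
\begin{equation}\label{eq:full}
A\cup\Psi(I,s)=\bigl(A\cup(\Phi^+\sm\Phi_I^+)\bigr)_{I+s}
\end{equation}
is biclosed by Lemma~\ref{lem:restrict}, and it covers $A$. So all maximal elements have support $S$.
\end{proof}

\subsection{The labeling and proof of Theorem~\ref{thm:main}}\label{se:EL}

Write $S=\{s_1,\dots,s_r\}$ and encode the support of a positive root by the integer
$$\nu(\beta)=\sum_{s_i\in\supp\beta}2^i.$$
Let $A\lessdot B$ be an edge of $\BB^{[k]}$, with $S(B)=S(A)+s_i$. We call $s_i$ its \emph{color} and $\Psi=\Psi(S(A),s_i)$ its \emph{layer}. The set $B\cap\Psi=B\sm A$ is nonempty. Define
$$
\lambda(A,B)=\begin{cases}
(0,\ i)&\text{if }\Psi\subseteq B,\\
(1,\ -\min\{\nu(\beta):\beta\in\Psi\sm B\})&\text{if }\alpha_{s_i}\in B\text{ and }\Psi\not\subseteq B,\\
(2,\ \min\{\nu(\beta):\beta\in\Psi\cap B\})&\text{if }\alpha_{s_i}\notin B.
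\end{cases}
$$
For $B$ of rank $k$, define $\lambda(B,\hat1)=(0,\min\{i:s_i\notin S(B)\})$, where $\min\emptyset=r+1$. Labels are compared lexicographically, and the first coordinate is the \emph{type} of the edge. The labels of type $2$ are modeled on the classical labeling of a semimodular lattice by its join-irreducibles (see \cite{Bj}). The labels of type $0$ will provide the increasing chains to $\hat1$, and the reversed order in type $1$ makes the two compatible.

\begin{prop}\label{prop:atom}
Every interval $[A,B]$ of $\widehat{\BB^{[k]}}$ with $A<B$ has an atom $A^*$ such that:
\begin{enumerate}
\item[$(a)$] $\lambda(A,A^*)$ is the least label in $[A,B]$, and no other edge from $A$ in $[A,B]$ has this label;
\item[$(b)$] every weakly increasing maximal chain of $[A,B]$ passes through $A^*$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $I=S(A)$.

\smallskip\noindent\emph{Case 1: $B=\hat1$.} We may assume that $|I|<k$. Let $i$ be least with $s_i\notin I$, and let $A^*=A\cup\Psi(I,s_i)$, which is an atom by \eqref{eq:full}. No label in the interval is smaller than $(0,i)$, and $A^*$ is the only atom with this label. This proves $(a)$. The last edge of a maximal chain has type $0$, so in a weakly increasing chain all edges have type $0$. The label $(0,i)$ occurs in such a chain, either on an edge of color $s_i$ or, if there is none, on the edge to $\hat1$. It must then be the first label, which proves $(b)$.

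\smallskip
From now on $B\in\BB$. Put $D=\{s\in S\sm I:\alpha_s\in B\}$. If $A'\lessdot B'$ is an edge of $[A,B]$ with layer $\Psi$, then $B'\cap\Psi=B\cap\Psi$. So all labels in the interval can be computed with $B$ in place of $B'$. In particular, an edge has type $2$ exactly when its color is not in $D$. Each maximal chain uses every color of $S(B)\sm I$ once.

\smallskip\noindent\emph{Case 2: $D=\emptyset$.} All edges have type $2$. Choose $\beta\in B\sm\Phi_I^+$ with $\nu(\beta)$ least. By Lemma~\ref{lem:key} and minimality, $\supp\beta\sm I=\{s\}$ for some $s$. No label is smaller than $(2,\nu(\beta))$. Every edge of color $s$ has this label, since its layer contains $\beta$. No edge of another color $t$ has it, since $t\notin\supp\beta$. Thus $(a)$ and $(b)$ hold for the atom $A^*=B_{I+s}$.

\smallskip\noindent\emph{Case 3: $D\ne\emptyset$.} For $s\in D$, the set $B_{I+s}$ is an atom. Put $\lambda_s=\lambda(A,B_{I+s})$. These labels are distinct, because each records either the index of $s$ or a support whose only element outside $I$ is $s$. Let $t\in D$ minimize $\lambda_t$, and put $A^*=B_{I+t}$.

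Consider any edge of color $s\in D$. Its layer contains $\Psi(I,s)$. If the edge has type $0$, its label equals $\lambda_s$. If it has type $1$, then either $\lambda_s$ has type $0$, or $\lambda_s$ has type $1$ and is computed from a minimum over a smaller set. In all cases the label of the edge is at least $\lambda_s$. The edges of other colors have type $2$, so $(a)$ holds.

A weakly increasing maximal chain begins with the colors in $D$, say in the order $t_1,\dots,t_m$. We claim that its $j$th label is $\lambda_{t_j}$ for $j\le m$. This forces $t_1=t$ and proves $(b)$.

Put $J=I\cup\{t_1,\dots,t_j\}$. The layers of the first $j$ edges partition $\Phi_J^+\sm\Phi_I^+$. Let $E$ be the set of roots in $\Phi_J^+\sm\Phi_I^+$ that are not in $B$. If $E$ is empty, then the $j$th label and $\lambda_{t_j}$ both have type $0$, so they agree. Otherwise one of the first $j$ edges has type $1$. The $j$th label is the largest so far, so it equals $(1,-\nu(\beta))$ for a root $\beta$ of the $j$th layer that minimizes $\nu$ on all of $E$. Lemma~\ref{lem:key}, applied to $\Phi^+\sm B$, gives a root $\gamma\in E$ with $\supp\gamma\subseteq\supp\beta$ and $|\supp\gamma\sm I|=1$. By minimality the two supports are equal. Since $t_j\in\supp\beta$, we obtain $\beta\in\Psi(I,t_j)\sm B\subseteq E$. Therefore $\lambda_{t_j}=(1,-\nu(\beta))$, as claimed.
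\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
We check the EL condition for $[A,B]$ by induction on its length. Follow the edge $A\lessdot A^*$ and then the weakly increasing maximal chain of $[A^*,B]$. By Proposition~\ref{prop:atom}$(a)$, the resulting chain is weakly increasing and strictly first in lexicographic order. By $(b)$, it is the only weakly increasing maximal chain.
\end{proof}

\begin{cor}\label{cor:trunc}
Let $k\le r$. If $W_I$ is finite whenever $|I|\le k$, then $\widehat{W^{[k]}}$ is EL-shellable.
\end{cor}

\begin{proof}
Every member of $\BB^{[k]}$ is then a finite set, so $\BB^{[k]}=W^{[k]}$.
\end{proof}

\subsection{Upper intervals and proof of Theorem~\ref{thm:spheres}}\label{se:upper}

We now return to $W$, which need not be finite. For $I\subseteq S$, put
$$R_I=\{x\in W:\Des(x)=S(x)\sm I\}\subseteq X_I .$$
If $x\in R_I$ and $K\subseteq\Des(x)$, then $x_{I\cup K}$ lies in $R_I$ and has descent set $K$. We can therefore form a regular cell complex $\Gamma_I$ with one simplex for each $x\in R_I$. The vertices of the simplex $x$ are colored by $\Des(x)$, and its face with color set $K$ is $x_{I\cup K}$. The identity is the empty face. Different simplices may have the same vertices.

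\begin{lemma}\label{lem:retract}
Let $u\in W^{[k]}$ and $I=S(u)$. Then $W^{[k]}_{>u}$ is homotopy equivalent to the $(k-|I|-1)$-skeleton of $\Gamma_I$. In particular $W_{>u}\simeq\Gamma_I$.
\end{lemma}

\begin{proof}
The elements of $W_{>u}$ are the products $xu$ with $e\ne x\in X_I$. We have $S(xu)=S(x)\cup I$, and $(xu)_J=x_Ju$ for $J\supseteq I$. Hence $xu\le x'u$ if and only if $x=x'_J$ for some $J\supseteq I$. Define
$$\pi(xu)=x_{I\cup\Des(x)}\,u .$$
Then $u<\pi(xu)\le xu$. If $x=x'_J$ with $J\supseteq I$, then $\Des(x)=\Des(x')\cap J$, so $x_{I\cup\Des(x)}=(x'_{I\cup\Des(x')})_J$. Thus $\pi$ preserves the order. By \cite[1.3]{Q}, the poset $W^{[k]}_{>u}$ is homotopy equivalent to its image under $\pi$. This image is $\{xu:x\in R_I,\ 1\le|\Des(x)|\le k-|I|\}$, the face poset of the stated skeleton.
\end{proof}

\begin{remark}
The set $R_\emptyset$ consists of the elements $w_0(K)$, so $W\sm\{e\}$ is homotopy equivalent to the nerve $N_\emptyset$. For finite $W$ the nerve is a simplex. This case of the lemma is Reiner's contractibility observation, mentioned in \cite{BHZ}.
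\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:spheres}]
By Theorem~\ref{thm:main}, $W_{>u}$ is homotopy equivalent to a wedge of spheres of dimension $|C(u)|-1$. It remains to compute the reduced Euler characteristic of $\Gamma_I$, where $I=S(u)$. For $K\subseteq S\sm I$, the simplices with color set $K$ are the $x\in W_{I\cup K}$ with $\Des(x)=K$. The map $x\mapsto w_0(I\cup K)x$ sends them bijectively to the $w\in W_{I\cup K}$ with $\Des(w)=I$. Hence
$$\widetilde\chi(\Gamma_I)=\sum_{\substack{w\in W\\ \Des(w)=I}}\ \ \sum_{S(w)\sm I\,\subseteq\,K\,\subseteq\,S\sm I}(-1)^{|K|-1}.$$
The inner sum vanishes unless $S(w)=S$, and then it equals $(-1)^{|C(u)|-1}$.
\end{proof}

For infinite $W$, the homology of $\Gamma_I$ depends on which joins exist in the weak order. For $J\subseteq S$ and $y\in W_J$, define the simplicial complex
$$N(J,y)=\{M\subseteq S\sm J:\ \{y\}\cup M\text{ is bounded}\}.$$
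When $\{y\}\cup M$ is bounded, write $y\vee M$ for its join. Lemma~\ref{lem:restrict} gives
\begin{equation}\label{eq:proj}
(y\vee M)_K=y_K\vee(M\cap K)\qquad\text{for all }K\subseteq S.
\end{equation}
Taking $K$ to be a singleton, and then $K=S(y)\cup M$, we obtain
\begin{equation}\label{eq:des}
\Des(y\vee M)=\Des(y)\cup M,\qquad S(y\vee M)=S(y)\cup M.
\end{equation}
Let $\Rem(x)$ be the set of $t\in S$ such that $x=x_{S-t}\vee t$. Call $x$ \emph{primitive} if $\Rem(x)=\emptyset$.

\begin{lemma}\label{lem:core}
Each $x\in W$ has a unique expression $x=y\vee M$ with $y$ primitive and $M\subseteq C(y)$. Moreover, $x\in R_I$ if and only if $y\in R_I$ and $M\cap I=\emptyset$.
\end{lemma}

\begin{proof}
Existence follows by induction on length. If $x$ is primitive, take $M=\emptyset$. Otherwise choose $t\in\Rem(x)$ and write $x_{S-t}=y\vee M'$. Then $x=y\vee(M'+t)$ and $t\in C(y)$.

For uniqueness, let $x=y\vee M$ be such an expression. By \eqref{eq:proj}, $y=x_{S\sm M}$, so it is enough to show that $M=\Rem(x)$. If $t\in M$, then $x_{S-t}=y\vee(M-t)$, so $t\in\Rem(x)$. If $t\in\Rem(x)\sm M$, then projecting the equation $x=x_{S-t}\vee t$ to $W_{S\sm M}$ gives $y=y_{S-t}\vee t$. This is impossible because $y$ is primitive. The last assertion follows from \eqref{eq:des}.
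\end{proof}

We call $y$ the \emph{core} of $x$.

\begin{prop}\label{prop:homology}
For $I\subseteq S$, and with any coefficients,
$$\HH_i(\Gamma_I)\cong\bigoplus_{\substack{y\in R_I\\ y\ \mathrm{primitive}}}\HH_{i-|\Des(y)|}\bigl(N(I\cup\Des(y),y)\bigr).$$
\end{prop}

\begin{proof}
List the primitive elements of $R_I$ as $y_0=e,y_1,y_2,\dots$ by weakly increasing length. Let $\Gamma^{j}$ consist of the simplices whose core is among $y_0,\dots,y_j$. Then $\Gamma^0$ is a subcomplex isomorphic to $N(I,e)$.

Let $j\ge1$, and put $y=y_j$, $L=\Des(y)$ and $N=N(I\cup L,y)$. By Lemma~\ref{lem:core}, the simplices with core $y$ are the $y\vee M$ with $M\in N$. Let $O$ be the boundary of the cross-polytope of dimension $|L|\ge1$. Its faces are the pairs $(P,Q)$ of disjoint subsets of $L$. Removing the facet $(L,\emptyset)$ leaves a contractible complex $O'$. On the faces of the simplicial join $O*N$, define
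$$f(P,Q,M)=y_{I\cup P}\vee(Q\cup M).$$
This element exists because $y\vee M$ is an upper bound. By \eqref{eq:des}, it lies in $R_I$ and has color set $P\cup Q\cup M$. By \eqref{eq:proj}, its face with color set $K$ is $f(P\cap K,Q\cap K,M\cap K)$. So $f$ is a color-preserving cellular map $O*N\to\Gamma_I$.

If $P\ne L$, then $f(P,Q,M)$ has the same core as $y_{I\cup P}$, and this core is shorter than $y$. Thus $f$ sends $O'*N$ into $\Gamma^{j-1}$. It sends the remaining faces $(L,\emptyset,M)$ bijectively to the simplices with core $y$. It follows inductively that $\Gamma^j$ is a subcomplex, and that $f$ induces an isomorphism
$$H_i(O*N,O'*N)\cong H_i(\Gamma^j,\Gamma^{j-1}).$$
Since $O'*N$ is contractible, the composite $\HH_i(O*N)\to\HH_i(\Gamma^j)\to H_i(\Gamma^j,\Gamma^{j-1})$ is an isomorphism for every $i$. So the long exact sequence of the pair splits, and
$$\HH_i(\Gamma^j)\cong\HH_i(\Gamma^{j-1})\oplus\HH_i(O*N)\cong\HH_i(\Gamma^{j-1})\oplus\HH_{i-|L|}(N),$$
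with the first summand embedded by inclusion. The result follows because homology commutes with increasing unions of subcomplexes.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:depth}}\label{se:depth}

We first relate the complexes $N(T,y)$ to the Coxeter graph.

\begin{lemma}\label{lem:generic}
Let $T\subseteq S$. Then $N_T\subseteq N(T,y)$ for every $y\in W_T$, and equality holds for some $y\in W_T$.
\end{lemma}

\begin{proof}
Let $M\in N_T$. Let $F$ be the union of the components of $T\cup M$ that meet $M$, and let $G$ be the union of the others. Then $W_{T\cup M}=W_F\times W_G$ and $W_F$ is finite. So $w_0(F)y_G$ is an upper bound for $\{y\}\cup M$ in the weak order. This proves the inclusion.

Now let $K$ be a component of $T$ with $W_K$ infinite, and put $m=|K|$. We claim that there is a root $\beta_K\in\Phi_K^+$ whose coefficient at every element of $K$ is at least $2$. The geometric representation makes $W_K$ an infinite discrete group of matrices \cite[\S6.2]{H}, so its matrix entries are unbounded. These entries are coefficients of roots. Hence some $\beta\in\Phi_K^+$ has a coefficient at least $2^m$, say at $q_1$. List $K$ as $q_1,\dots,q_m$, with each $q_j$ for $j>1$ adjacent to an earlier element. Suppose that $j>1$ and that $\beta=\sum c_s\alpha_s$ satisfies $c_{q_i}\ge2^{m-i+1}$ for all $i<j$. The roots $\beta$ and $q_j\beta$ differ only in their coefficients at $q_j$, and these two coefficients have sum
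$$\sum_{s\ne q_j}2\cos(\pi/m_{sq_j})\,c_s\ \ge\ 2^{m-j+2}.$$
So one of the two roots satisfies the inequalities for all $i\le j$. The claim follows by induction.

Let $y$ be the product of the reflections in the roots $\beta_K$ and of the longest elements of the finite components of $T$. Then $\beta_K\in\Inv(y)$ for each infinite component $K$. Let $M\in N(T,y)$ and $z=y\vee M$. If some $t\in M$ were adjacent to an infinite component $K$, we would have $(\beta_K|\alpha_t)\le-1$. The reflections in these two roots would generate an infinite dihedral group, and infinitely many roots would be positive combinations of $\beta_K$ and $\alpha_t$ \cite[\S4.5]{BB}. This is impossible, since both roots lie in the finite closed set $\Inv(z)$. Hence each component of $T\cup M$ that meets $M$ lies in the union of $M$ and the finite components of $T$. That union is contained in $\Des(z)$, so it generates a finite group. Thus $M\in N_T$.
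\end{proof}

Fix $k$ and the coefficient field $\kk$. Call a pair $(J,y)$ with $y\in W_J$ \emph{good} if
$$\HH_i(N(J,y))=0\qquad\text{whenever }|J|+i+1<k.$$

\begin{lemma}\label{lem:primitive}
If all pairs $(J,y)$ with $y$ primitive are good, then all pairs are good.
\end{lemma}

\begin{proof}
We use induction on $\ell(y)$. If $y\in W_J$ is not primitive, write $y=y'\vee t$ with $t\in J$ and $y'=y_{S-t}$. Then $y'\in W_{J-t}$ is shorter than $y$. In the complex $N(J-t,y')$, the link of the vertex $t$ is $N(J,y)$ and its deletion is $N(J,y')$. The Mayer--Vietoris sequence contains
$$\HH_{i+1}(N(J-t,y'))\longrightarrow\HH_i(N(J,y))\longrightarrow\HH_i(N(J,y')).$$
When $|J|+i+1<k$, both outer terms vanish by induction.
\end{proof}

\begin{lemma}\label{lem:good}
All pairs are good if and only if $k\le d_\kk(W,S)$.
\end{lemma}

\begin{proof}
If all pairs are good, then $k\le d_\kk(W,S)$ by the equality case of Lemma~\ref{lem:generic}. For the converse we use a chain-level argument in the spirit of Quillen's fiber lemmas \cite{Q}.

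Let $\Lambda$ be the exterior algebra over $\kk$ with generators $S$, and give it the differential that is the graded derivation sending each generator to $1$. Write $e_M$ for the monomial indexed by $M\subseteq S$. For a simplicial complex $\Delta$ on a subset of $S$, let $\Lambda(\Delta)$ be the span of the $e_M$ with $M\in\Delta$. Then $H_m(\Lambda(\Delta))=\HH_{m-1}(\Delta)$.

Assume that $k\le d_\kk(W,S)$, let $N=N(J,y)$, and put
$$Z=\bigoplus_{M\in N}e_M\otimes\Lambda(N_{J\cup M})\ \subseteq\ \Lambda\otimes\Lambda .$$
By the definition of $N_T$, we have $N_{T'}\subseteq N_T$ whenever $T\subseteq T'$. So $Z$ is a subcomplex of $\Lambda\otimes\Lambda$. Filter it by $|M|$. In total degree $m$, the homology of each successive quotient is a direct sum of groups $\HH_{m-|M|-1}(N_{J\cup M})$. These vanish when $|J|+m<k$. Hence $H_m(Z)=0$ in that range.

If $M\in N$ and $M'\in N_{J\cup M}$, then $M'\in N(J\cup M,y\vee M)$ by Lemma~\ref{lem:generic}, so $M\cup M'\in N$. Multiplication is therefore a chain map $Z\to\Lambda(N)$. It has the chain map $a\mapsto a\otimes1$ as a section. Thus $\HH_{m-1}(N)$ is a direct summand of $H_m(Z)$, and $(J,y)$ is good.
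\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
All maximal elements of $W^{[k]}$ have rank $k$, since $su$ covers $u$ for $s\in C(u)$. The intervals $[u,v]$ with $v\in W$ are shellable. So $W^{[k]}$ is Cohen--Macaulay if and only if each $W^{[k]}_{>u}$ has no reduced homology in degrees below $k-|S(u)|-1$. Every subset of $S$ is the support of some element. By Lemma~\ref{lem:retract}, the condition therefore reads
\begin{equation}\label{eq:cm}
\HH_i(\Gamma_I)=0\qquad\text{whenever }|I|+i+1<k.
\end{equation}
The map $(I,y)\mapsto(I\cup\Des(y),y)$ is a bijection from the pairs with $y\in R_I$ to the pairs $(J,y)$ with $y\in W_J$. Its inverse takes $I=J\sm\Des(y)$, and $|J|=|I|+|\Des(y)|$. By Proposition~\ref{prop:homology}, condition \eqref{eq:cm} thus holds if and only if all pairs $(J,y)$ with $y$ primitive are good. By Lemmas~\ref{lem:primitive} and~\ref{lem:good}, this is equivalent to $k\le d_\kk(W,S)$.
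\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Theorem~\ref{thm:main} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)\Rightarrow(4)$ are the general facts recalled in \S\ref{se:prelim}. Suppose that $W$ is infinite, and choose $s$ in a component of $S$ that generates an infinite group. Then $N_{S-s}=\{\emptyset\}$, so $d_\kk(W,S)\le r-1$ for every $\kk$. By Theorem~\ref{thm:depth}, $W=W^{[r]}$ is not Cohen--Macaulay over any field.
\end{proof}

\section{Examples: symmetric, affine and right-angled groups}\label{se:examples}

\subsection{$W=\Sn_n$}

The order complex of $(\Sn_n,\le)$ is shellable for all $n$, and $b(u)$ counts the permutations with empty connectivity set whose descent set is the complement of $C(u)$. For example, let $u$ be the transposition $(i,i+1)$. A permutation whose only descent is at $i$ has empty connectivity set exactly when $w(i)=n$ and $w(i+1)=1$. It is then determined by the set of its first $i-1$ values. So the part of the poset strictly above $u$ is homotopy equivalent to a wedge of $\binom{n-2}{i-1}$ spheres of dimension $n-3$.

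\subsection{$W$ affine}

Suppose that $W$ is infinite and that $W_I$ is finite for all $I\ne S$. This holds for the irreducible affine groups and for the reflection groups of compact hyperbolic simplices. Then $(W,\le)$ is not Cohen--Macaulay. By Corollary~\ref{cor:trunc}, it becomes shellable as soon as the elements with empty connectivity set are removed. Hence $d_\kk(W,S)=r-1$ for every field.

\subsection{$W$ right-angled}

If $m_{st}\in\{2,\infty\}$ for all $s\ne t$, then $N_T$ consists of the subsets of $S\sm T$ whose elements commute with each other and with $T$. Take $S$ to be the set of edges of the complete graph on seven vertices, with $m_{st}=2$ for disjoint edges and $m_{st}=\infty$ for distinct edges that meet. Then $N_T$ is the complex of matchings on the vertices not covered by $T$. It has a vertex when $|T|=2$, and it is the Petersen graph, hence connected, when $|T|=1$. The complex $N_\emptyset$ is connected, and $H_1(N_\emptyset;\mathbb Z)=\mathbb Z/3$ by a theorem of Bouc \cite{Bo} (see also \cite{SW}).

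By Theorem~\ref{thm:depth}, $W^{[3]}$ is Cohen--Macaulay over $\kk$ if and only if the characteristic of $\kk$ is not $3$. In particular, this poset is Cohen--Macaulay over $\mathbb Q$ but is not shellable. So ``Cohen--Macaulay'' cannot be replaced by ``shellable'' in Theorem~\ref{thm:depth}.

\end{document}
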